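# Ramsey's theorem for pairs preserves the well-foundedness of each ordinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Houérou, Levy Patey and Yokoyama proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf{WF}(\varepsilon_0)$, and asked which smaller ordinals can replace $\varepsilon_0$. Hwang has since proved conservation with no well-foundedness axiom. We show that every ordinal $\alpha\le\varepsilon_0$ works, as does every initial segment of a linear order of the form $\omega^{\omega^K}$. Over $\mathsf B\Sigma^0_3$ the same holds for arbitrarily many colours. We also show that these results fail for the tree theorem for pairs: $\mathsf{TT}^2_2$ is not $\Pi^0_5$-conservative even over $\mathsf{RCA}_0+\mathsf I\Sigma^0_2+\mathsf{WF}(\varepsilon_0)$. This answers two questions of Patey negatively.

## 1. Introduction

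$\mathsf{RT}^2_d$ states that every colouring $f:[\mathbb N]^2\to d$ has an infinite homogeneous set, and $\mathsf{RT}^2_{<\infty}$ is $\forall d\,\mathsf{RT}^2_d$. For a linear order $L$, the statement $\mathsf{WF}(L)$ says that $L$ has no infinite descending sequence. For an element $\alpha$ of a linear order, $\mathsf{WF}(\alpha)$ refers to the segment below $\alpha$. Throughout, $T$ is one of the schemes
$$\mathsf B\Sigma^0_2,\quad \mathsf I\Sigma^0_2,\quad \mathsf B\Sigma^0_3,\quad \mathsf I\Sigma^0_3,\quad\dots$$

### Previous results

Cholak, Jockusch and Slaman [2] proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$. Slaman and Yokoyama [18] proved that $\mathsf{RT}^2_{<\infty}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_3$.

Le Houérou, Levy Patey and Yokoyama [10] proved that $\mathsf{WKL}_0+\mathsf{RT}^2_2+T+\mathsf{WF}(\varepsilon_0)$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+T+\mathsf{WF}(\varepsilon_0)$. They proved the same for the scheme $\{\mathsf{WF}(\alpha):\alpha<\varepsilon_0\}$. To keep $\mathsf{WF}(\alpha)$ while adding one homogeneous set, they assume that an exponential tower over $\alpha$ is well-founded. Their Question 5.2 asks for which $\alpha<\varepsilon_0$ conservation holds over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf{WF}(\alpha)$.

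In 2026, Hwang [6] proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. This settles the question for $\alpha<\omega^\omega$, where $\mathsf{WF}(\alpha)$ is provable. It does not formally give the other cases, because an implication $\mathsf{WF}(\alpha)\to\varphi$ is not a $\Pi^1_1$ sentence.

Le Houérou and Patey [11] proved that the tree theorem $\mathsf{TT}^2_2$ and the Carlson–Simpson lemma $\mathsf{CSL}^1_2$ are $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Both principles strengthen $\mathsf{RT}^2_2$. Patey [12, Questions 4.1 and 4.2] asked whether they are $\Pi^1_1$-conservative.

### New results

**Theorem A.** *For every ordinal $\alpha\le\varepsilon_0$, the theory $\mathsf{WKL}_0+\mathsf{RT}^2_2+T+\mathsf{WF}(\alpha)$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+T+\mathsf{WF}(\alpha)$. If $T$ implies $\mathsf B\Sigma^0_3$, then $\mathsf{RT}^2_2$ can be replaced by $\mathsf{RT}^2_{<\infty}$.*

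This answers Question 5.2 of [10] completely. It contains both main theorems of [10], since a proof uses only finitely many axioms of a scheme. The first new case is $\alpha=\omega^\omega$, where $\mathsf{WF}(\alpha)$ is equivalent to the bounded monotone enumeration principle [9].

The proof is not tied to $\varepsilon_0$. For a linear order $L$, let $\omega^L$ be the set of formal sums $\omega^{\lambda_1}+\dots+\omega^{\lambda_r}$ with $\lambda_1\ge\dots\ge\lambda_r$ in $L$. These are ordered lexicographically, a proper initial segment being smaller. A model is *topped* if all its sets are $\Delta_1$-definable from one of them. An *$\omega$-extension* adds sets but no numbers.

**Theorem B.** *Let $\mathcal M$ be a countable topped model of $\mathsf{RCA}_0+T$, and let $K\in\mathcal M$ be a linear order with a least element. Let $\alpha$ be an element of $\omega^{\omega^K}$, possibly nonstandard, or the whole order $\omega^{\omega^K}$. If $\mathcal M\models\mathsf{WF}(\alpha)$, then $\mathcal M$ has an $\omega$-extension satisfying $\mathsf{WKL}_0+\mathsf{RT}^2_2+T+\mathsf{WF}(\alpha)$. If $T$ implies $\mathsf B\Sigma^0_3$, the extension can be chosen to satisfy $\mathsf{RT}^2_{<\infty}$.*

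Some hypothesis on the order is necessary. Let $L$ be Tennenbaum's infinite computable linear order with no computable infinite ascending or descending sequence (see [14]), and let $L^*$ be its reverse. The $\omega$-model of computable sets satisfies $\mathsf{WF}(L+L^*)$. No $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ does.

Our last theorem shows that Ramsey's theorem cannot be replaced by its tree version.

**Theorem C.** *There is a first-order $\Pi_5$ sentence provable in $\mathsf{RCA}_0+\mathsf{TT}^2_2$ that is not provable in $\mathsf{RCA}_0+\mathsf I\Sigma^0_2+\mathsf{WF}(\varepsilon_0)$, even with all true $\Pi_4$ sentences added. In particular, neither $\mathsf{TT}^2_2$ nor $\mathsf{CSL}^1_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$.*

Thus both of Patey's questions have negative answers, and the level $\Pi^0_4$ in [11] cannot be raised to $\Pi^0_5$.

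### Method and credit

The framework for Theorem B is the first-jump control of [2], as formalized in [10]. From [10] I take the blocking of requirements by natural sums, the coded family of reservoirs, the bounded construction and the treatment of $\mathsf{WKL}$.

The main new step is Proposition 3.1. It replaces the exponential loss in [10] by a loss that is polynomial in the ordinal, and $\mathsf{RCA}_0$ can absorb such a loss. Its use of blocks with a constant colour between them is inspired by the groupings of [13] and [8].

Theorem C adapts an idea that Seetapun and Slaman [15] used for the $\Sigma_2$ cardinality scheme, namely diagonalizing against boundedly many guesses.

I know Hwang's theorem from its statement in [12] and have not seen its proof. It is not used below. The case $\alpha=\omega$ of Theorem A recovers it, and no novelty is claimed for that case.

## 2. Ordinal notations

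We work in $\mathsf{RCA}_0$. In $\omega^L$, the empty sum is written $0$. The *natural sum* $a\mathbin\#b$ merges the terms of $a$ and $b$. It is commutative, associative and strictly increasing in each argument. Write $d*a$ for the natural sum of $d$ copies of $a$. If $\lambda'<\lambda$, then $d*\omega^{\lambda'}<\omega^\lambda$ for every $d$.

Fix a linear order $K$ with a least element, and put
$$\Lambda=\omega^K,\qquad \Omega=\omega^\Lambda .$$
Each of these has a least nonzero element, written $1$. The segment of $\Omega$ below $\omega^1$ is a copy of $\mathbb N$.

**Lemma 2.1** ($\mathsf{RCA}_0$).

1. *If $\mathsf{WF}(L)$, every non-increasing sequence in $L$ is eventually constant.*
2. *If $\alpha\in\Omega$ has leading exponent $\beta$, then $\mathsf{WF}(\alpha)\leftrightarrow\mathsf{WF}(\omega^\beta)$.*
3. *Let $\beta\in\Lambda$ be nonzero and assume $\mathsf{WF}(\omega^\beta)$. Then $\mathsf{WF}(\omega^{2*\beta})$. If $\mathsf I\Sigma^0_2$ holds, then $\mathsf{WF}(\omega^{d*\beta})$ for every $d$.*

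*Proof.* (1) Otherwise primitive recursion extracts a strictly descending subsequence.

(2) One direction follows from $\omega^\beta\le\alpha$. For the other, take a descending sequence below $\alpha$. The number of terms $\omega^\beta$ in its entries is non-increasing, hence eventually constant. Deleting these terms from a tail of the sequence gives a descending sequence below $\omega^\beta$.

(3) Let $\omega^\kappa$ be the leading term of $\beta$, let $r$ be its multiplicity, and put $\eta=r*\omega^\kappa$. Then $\eta\le\beta$ and $d*\beta<(d+1)*\eta$. Every element of $\Lambda$ below $(d+1)*\eta$ is uniquely of the form $(j*\eta)\mathbin\#\xi$ with $j\le d$ and $\xi<\eta$. These elements are ordered lexicographically by $(j,\xi)$.

Group the terms of an element below $\omega^{d*\beta}$ according to the value of $j$ in their exponents, from $j=d$ down to $j=0$. This embeds the segment below $\omega^{d*\beta}$ in the lexicographic product of $d+1$ copies of the segment below $\omega^\eta$.

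Consider a descending sequence in this product. By (1), if its first $i$ coordinates are eventually constant, so are its first $i+1$. For $d=2$, apply this three times. For arbitrary $d$, use $\Sigma^0_2$-induction on $i$. The sequence is then eventually constant, a contradiction. ∎

For $a\in\Omega$ and $\gamma\in\Lambda$, let $a|\gamma$ be obtained from $a$ by deleting all terms with exponent below $\gamma$. Write
$$a<_\gamma b\quad\Longleftrightarrow\quad a|\gamma<b|\gamma .$$
In particular, $<_0$ is the order of $\Omega$.

**Lemma 2.2** ($\mathsf{RCA}_0$). *Let $\gamma'<\gamma$. Suppose $b_0$ has fewer than $n$ terms and no exponent strictly between $\gamma'$ and $\gamma$. If $b_n<_{\gamma'}\dots<_{\gamma'}b_1<_{\gamma'}b_0$, then $b_n<_\gamma b_0$.*

*Proof.* We have $b_0|\gamma'=(b_0|\gamma)\mathbin\#(r*\omega^{\gamma'})$ for some $r<n$. The only elements of the interval $[\,b_0|\gamma,\ b_0|\gamma'\,]$ whose exponents are all at least $\gamma'$ are the $r+1$ elements $(b_0|\gamma)\mathbin\#(j*\omega^{\gamma'})$ with $j\le r$. The $n+1$ elements $b_i|\gamma'$ strictly decrease, so the last lies below this interval. Hence $b_n|\gamma\le b_n|\gamma'<b_0|\gamma$. ∎

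## 3. The combinatorial core

This section takes place in $\mathsf{RCA}_0$. Fix the following data:

- a colouring $f:[\mathbb N]^2\to d$ with $d\ge2$;
- a set $X\subseteq\mathbb N$ and a nonzero $\beta\in\Lambda$;
- a sequence $(w_c)_{c<d}$ of functions from finite subsets of $X$ to elements of $\Omega$ below $\omega^\beta$.

A set is *$c$-homogeneous* if all its pairs have colour $c$. This includes sets with at most one element. Write $A\to_cB$ if $a<b$ and $f(a,b)=c$ for all $a\in A$ and $b\in B$.

Let $Z$ be a finite subset of $X\cap(x,\infty)$. Call $Z$ **$(c,\gamma,x)$-strong** if the following holds:

> For every $c$-homogeneous $\rho\subseteq X\cap[0,x]$ with $\rho\to_cZ$, there is a $c$-homogeneous $\tau\subseteq Z$ with $w_c(\rho\cup\tau)<_\gamma w_c(\rho)$.

Call $Z$ **$x$-progressive** if it is $(c,0,x)$-strong for every $c<d$.

Taking $\rho=\emptyset$ shows that strong sets are nonempty. The definition also gives monotonicity:

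**(M)** If $Z$ is $(c,\gamma,x')$-strong, $x\le x'$, and $Z'$ is finite with $Z\subseteq Z'\subseteq X\cap(x,\infty)$, then $Z'$ is $(c,\gamma,x)$-strong.

**Proposition 3.1** ($\mathsf{RCA}_0$). *Assume $\mathsf{WF}(\omega^{d*\beta})$. Then there are $x$ and $m$ such that, for every $y$, the set $X\cap(x,y]$ has an $m$-colouring with no monochromatic $x$-progressive subset.*

If this failed, we could combine progressive sets into sets that are strong for larger and larger exponents. We would eventually reach the exponent $\beta$, which is impossible. The recursion that does this is measured by the natural sum of $d$ exponents.

### Parameters

Let $V(x)$ be the finite set of values $w_c(\rho)$ with $c<d$ and $\rho\subseteq X\cap[0,x]$. Let $n(x)$ be one more than the largest number of terms in a member of $V(x)$. For nonzero $\gamma\in\Lambda$, let $\gamma[x]$ be the largest exponent below $\gamma$ occurring in a member of $V(x)$, or $0$ if there is none.

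Define by recursion
$$m(0)=1,\qquad \ell(x)=m(x)\,d^{\,d\,n(x)},\qquad m(x')=\max_{x<x'}\ m(x)\,d^{\,\ell(x)+x'+1}\quad(x'>0).$$
Suppose the points of an $\ell(x)$-element set are $m(x)$-coloured and its pairs are $d$-coloured. By the pigeonhole principle and the finite Ramsey theorem, some $n(x)$-element subset is homogeneous for both colourings.

A **task** is a finite set $Q$ of $d$-tuples of nonzero elements of $\Lambda$. Its rank is
$$\operatorname{rk}Q=\max\{\gamma_0\mathbin\#\cdots\mathbin\#\gamma_{d-1}:\vec\gamma\in Q\},\qquad \operatorname{rk}\emptyset=0 .$$
Let $Q[x]$ consist of all tuples obtained from a tuple $\vec\gamma\in Q$ by replacing one coordinate $\gamma_c$ by $\gamma_c[x]$, provided $\gamma_c[x]\ne0$. Then
$$Q\neq\emptyset\quad\Longrightarrow\quad\operatorname{rk}Q[x]<\operatorname{rk}Q. \tag{1}$$

Call $Z$ **$(Q,x)$-strong** if it is $x$-progressive and, for each $\vec\gamma\in Q$, it is $(c,\gamma_c,x)$-strong for some $c<d$. Let $R(Q,x,y)$ be the following decidable statement:

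> $x\le y$, and every $m(x)$-colouring of $X\cap(x,y]$ has a monochromatic $(Q,x)$-strong subset.

**Lemma 3.2.** *Let $\ell=\ell(x)$ and $x<x_0\le x_1\le\dots\le x_\ell$. If $R(Q[x],x_q,x_{q+1})$ holds for all $q<\ell$, then $R(Q,x,x_\ell)$ holds.*

*Proof.* Let $\chi$ be an $m(x)$-colouring of $X\cap(x,x_\ell]$. We choose sets $Z_{\ell-1},\dots,Z_0$, in that order. Given $Z_r$ for $q<r<\ell$, colour each $z\in X\cap(x_q,x_{q+1}]$ by
$$\Bigl(\chi(z),\ \bigl(f(u,z)\bigr)_{u\le x_q},\ \bigl(f(z,\min Z_r)\bigr)_{q<r<\ell}\Bigr).$$
This uses at most $m(x)d^{\,x_q+1+\ell}\le m(x_q)$ colours. Let $Z_q$ be a monochromatic $(Q[x],x_q)$-strong subset.

If $q<r$, $z\in Z_q$ and $z'\in Z_r$, then
$$f(z,z')=f(z,\min Z_r)=f(\min Z_q,\min Z_r).$$
The first equality holds by the choice of $Z_r$, since $z\le x_r$. The second holds by the choice of $Z_q$. So $f$ is constant between any two of these sets, and $\chi$ is constant on each.

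Put $n=n(x)$. By the choice of $\ell$, there are $q_1<\dots<q_n$ and $c<d$ such that the set
$$Z=Z_{q_1}\cup\dots\cup Z_{q_n}$$
is $\chi$-monochromatic and $Z_{q_i}\to_cZ_{q_j}$ whenever $i<j$. We show that $Z$ is $(Q,x)$-strong. It is $x$-progressive by (M).

Fix $\vec\gamma\in Q$. If some $Z_{q_i}$ is $(c',\gamma_{c'},x_{q_i})$-strong for some $c'\ne c$, then $Z$ is $(c',\gamma_{c'},x)$-strong by (M), as required.

Otherwise every $Z_{q_i}$ is $(c,\gamma_c[x],x_{q_i})$-strong. If $\gamma_c[x]=0$, this holds because $Z_{q_i}$ is $x_{q_i}$-progressive. If $\gamma_c[x]\neq0$, it holds because replacing $\gamma_c$ by $\gamma_c[x]$ in $\vec\gamma$ gives a member of $Q[x]$.

In this case we show that $Z$ is $(c,\gamma_c,x)$-strong. Let $\rho_0\subseteq X\cap[0,x]$ be $c$-homogeneous with $\rho_0\to_cZ$. For $i=1,\dots,n$, choose a $c$-homogeneous $\tau_i\subseteq Z_{q_i}$ such that $\rho_i=\rho_{i-1}\cup\tau_i$ satisfies
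$$w_c(\rho_i)<_{\gamma_c[x]}w_c(\rho_{i-1}).$$
This is possible because, inductively, $\rho_{i-1}$ is a $c$-homogeneous subset of $X\cap[0,x_{q_i}]$ with $\rho_{i-1}\to_cZ_{q_i}$.

Since $w_c(\rho_0)\in V(x)$, Lemma 2.2 gives $w_c(\rho_n)<_{\gamma_c}w_c(\rho_0)$. The set $\tau_1\cup\dots\cup\tau_n\subseteq Z$ is $c$-homogeneous, so it is the required witness. ∎

*Proof of Proposition 3.1.* Suppose the conclusion fails. Then for every $x$ there is a least $y=h(x)$ with $R(\emptyset,x,y)$. The function $h$ exists by $\Delta^0_1$-comprehension.

By primitive recursion, define states $(S_i,x_i)$, where $S_i$ is a finite list of tasks. Start with $x_0=0$ and the one-element list containing $Q^*=\{(\beta,\dots,\beta)\}$. Stop if the list is empty. Otherwise let $Q$ be its first entry.

- If $Q=\emptyset$, delete this entry and put $x_{i+1}=h(x_i)$.
- If $Q\ne\emptyset$, replace this entry by $\ell(x_i)$ copies of $Q[x_i]$ and put $x_{i+1}=x_i+1$.

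Assign to a list $(Q_1,\dots,Q_r)$ the element
$$\omega^{\operatorname{rk}Q_1}\mathbin\#\cdots\mathbin\#\omega^{\operatorname{rk}Q_r}\in\Omega .$$
Its initial value is $\omega^{d*\beta}$. It strictly decreases at each step, using (1) in the second case. By $\mathsf{WF}(\omega^{d*\beta})$, some list $S_N$ is empty.

We claim that, for each $i\le N$, if $S_i=(Q_1,\dots,Q_r)$, then there are numbers
$$x_i=z_0\le z_1\le\dots\le z_r=x_N\quad\text{with}\quad R(Q_j,z_{j-1},z_j)\ \text{ for }1\le j\le r .$$
We use $\Sigma^0_1$-induction on $N-i$. The case $i=N$ is trivial. For a step of the first kind, put $x_i$ in front of the sequence obtained for $i+1$. For a step of the second kind, apply Lemma 3.2 to the first $\ell(x_i)$ intervals of that sequence, which starts at $x_i+1$. This proves the claim.

For $i=0$ we obtain $R(Q^*,0,x_N)$. Hence there is a $(c,\beta,0)$-strong set for some $c$. Taking $\rho=\emptyset$ gives a set $\tau$ with $w_c(\tau)|\beta<w_c(\emptyset)|\beta$. Both sides are $0$, because all values of $w_c$ are below $\omega^\beta$. This is a contradiction. ∎

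## 4. Tools for extending models

Fix $\mathcal M$, $K$ and $\alpha$ as in Theorem B, and let $M$ be the first-order part of $\mathcal M$. In Sections 4 and 5, "finite" means coded in $M$ and "infinite" means unbounded in $M$.

By Lemma 2.1(2), and since $\mathsf{WF}(\omega^1)$ is provable, we may replace $\mathsf{WF}(\alpha)$ by $\mathsf{WF}(\mathcal O)$. Here $\mathcal O$ is either all of $\Omega$ or its segment below some $\omega^\beta$ with $\beta>0$. In both cases $\mathcal O$ contains $0$ and $1$ and is closed under $\#$.

Write $\Delta_j(Y)$ for the family of subsets of $M$ that are $\Delta_j$-definable from $Y$ with number parameters. Let $T^-$ be the scheme $T$ with its index lowered by one. The theory $\mathsf{RCA}_0^*$ is $\mathsf{RCA}_0$ with $\Sigma^0_1$-induction replaced by bounded induction and exponentiation. It proves $\mathsf B\Sigma^0_1$ and supports bounded primitive recursion [17].

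We use three standard facts.

**(F1)** If $(M,Y)$ satisfies $\mathsf I\Sigma_1$ and $T$ in the language with a predicate for $Y$, then $(M,\Delta_1(Y))\models\mathsf{RCA}_0+T$. Moreover, $(M,\Delta_2(Y))$ is a topped model of $\mathsf{RCA}_0^*+T^-$. See [1], [5].

**(F2)** Every countable topped model of $\mathsf{RCA}_0^*+T^-$ has an $\omega$-extension satisfying $\mathsf{RCA}_0^*+T^-+\mathsf{WKL}$. This is due to Simpson and Smith [17] for $\mathsf B\Sigma^0_1$, to Harrington for $\mathsf I\Sigma^0_1$ (see [16, §IX.2]), and to Hájek [4] for the higher schemes.

**(F3)** In a model of $\mathsf{WKL}_0$, every set is a column of some set $W$ of the model whose columns $W_i$ form a model $(M,\{W_i:i\in M\})$ of $\mathsf{WKL}_0$. See [16, §VIII.2] or [3, Lemma 3.2].

Call $Y\subseteq M$ **good** if $K\in\Delta_1(Y)$ and
$$(M,\Delta_1(Y))\models\mathsf{RCA}_0+T+\mathsf{WF}(\mathcal O).$$
A set topping $\mathcal M$ is good. A **host** for $Y$ is a family $\mathcal H\supseteq\Delta_2(Y)$ with $(M,\mathcal H)\models\mathsf{RCA}_0^*+T^-$.

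### One weight for all requirements

Let $Y$ be good. For a binary string $\sigma$, let $E_e(\sigma)$ be the set of $a\in\mathcal O$ with code below $|\sigma|$ on which the $e$-th oracle machine halts within $|\sigma|$ steps, using the oracle $\sigma\oplus Y$ and querying only defined bits. These finite sets are uniformly $Y$-computable and grow when $\sigma$ is extended.

Let $a_k$ be the largest among $1$ and the elements of $\mathcal O$ with code below $k$. Let $\epsilon_k(\sigma)$ be $1$ if $|\sigma|\le k$ and $0$ otherwise. Define elements of $\mathcal O$ by
$$v_{k,e}(\sigma)=\min\bigl(E_e(\sigma)\cup\{a_k\}\bigr),\qquad
\|\sigma\|_k=v_{k,0}(\sigma)\mathbin\#\cdots\mathbin\#v_{k,k-1}(\sigma)\mathbin\#\epsilon_k(\sigma).$$
Each summand is non-increasing as $\sigma$ is extended. Hence so is $\|\sigma\|_k$, and it stays constant only if every summand does.

Let $G\subseteq M$ have all its initial segments $G{\upharpoonright}t$ coded in $M$. An initial segment $\sigma$ of $G$ **settles $k$** if $\|G{\upharpoonright}t\|_k=\|\sigma\|_k$ for all $t\ge|\sigma|$.

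**Lemma 4.1.** *Let $Y$ and $G$ be as above, and let $\mathcal H$ be a host for $Y$. Suppose $C$ is a set of pairs $(k,\sigma)$, $\Sigma^0_1$-definable in $(M,\mathcal H)$, whose first coordinates are unbounded. Suppose that for every $(k,\sigma)\in C$, the string $\sigma$ is an initial segment of $G$ that settles $k$. Then $G\oplus Y$ is good.*

*Proof.* Since the initial segments of $G$ are coded, the usual normal form for $\Sigma_1(G\oplus Y)$ formulas applies. It needs no induction involving $G$.

Let $\varphi(x)$ be such a formula. Compute from $x$ an index $e(x)$ such that $\bigcup_tE_{e(x)}(G{\upharpoonright}t)$ is $\{0\}$ if $\varphi(x)$ holds and is empty otherwise. For every $(k,\sigma)\in C$ with $k>e(x)$,
$$\varphi(x)\iff v_{k,e(x)}(\sigma)=0 .$$
Such pairs exist for every $x$. So $\varphi$ and $\neg\varphi$ are both $\Sigma^0_1$-definable in $(M,\mathcal H)$, and $\varphi$ defines a set in $\mathcal H$.

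Bounded induction in $\mathcal H$ now gives $\mathsf I\Sigma_1$ for $G\oplus Y$. For $j\ge1$, every $\Sigma_{j+1}(G\oplus Y)$ formula is equivalent to a $\Sigma^0_j$ formula over $\mathcal H$. Hence $T^-$ in $\mathcal H$ gives $T$ for $G\oplus Y$. By (F1), $(M,\Delta_1(G\oplus Y))\models\mathsf{RCA}_0+T$.

Suppose $g\in\Delta_1(G\oplus Y)$ is an infinite descending sequence in $\mathcal O$. Its range is $\bigcup_tE_e(G{\upharpoonright}t)$ for some $e$. Take $(k,\sigma)\in C$ with $k$ above both $e$ and the code of $g(0)$. Then $v_{k,e}(\sigma)\le g(i)$ for all $i$. In particular,
$$v_{k,e}(\sigma)\le g(1)<g(0)\le a_k,$$
so $v_{k,e}(\sigma)$ belongs to the range of $g$. That range therefore has a least element, a contradiction. ∎

**Lemma 4.2** ($\mathsf{RCA}_0^*$). *Let $(P,\preceq)$ be a nonempty preorder and let $(D_k)_{k\in\mathbb N}$ be a sequence of dense subsets. There is a sequence $p_0\succeq p_1\succeq\cdots$ that meets $D_k$ for unboundedly many $k$.*

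*Proof.* Fix $p_0\in P$ and put $k_0=0$. Call stage $s$ *successful* if some $q\in D_{k_s}$ with $q\preceq p_s$ has code at most $s$. In that case let $p_{s+1}$ be the one with least code, and put $k_{s+1}=s+1$. Otherwise leave both values unchanged. Both $p_s$ and $k_s$ are at most $\max(p_0,s)$, so this is a bounded recursion.

If no stage from $s$ on were successful, the values would remain constant, contradicting the density of $D_{k_s}$. So above any $t$ there are successful stages $s<s'$. Then $k_{s'}>t$ and $p_{s'+1}\in D_{k_{s'}}$. ∎

The next lemma is the argument of [10] for $\mathsf{WKL}$, in our notation.

**Lemma 4.3.** *If $Y$ is good and $B\in\Delta_1(Y)$ is an infinite binary tree, then $B$ has a path $G$ such that $G\oplus Y$ is good.*

*Proof.* Use the host $\Delta_2(Y)$. A condition is a pair $p=(\sigma,F)$, where $F$ is a finite subset of $M\times\mathcal O$ and the tree
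$$B_p=\{\tau\in B:\ \tau\text{ is comparable with }\sigma,\text{ and }\|\tau\|_k\ge a\text{ for all }(k,a)\in F\}$$
is infinite. This is a $\Pi_1(Y)$ property. A condition is extended by extending $\sigma$ and enlarging $F$. Let $D_k$ consist of the conditions with $|\sigma|>k$ and $(k,\|\sigma\|_k)\in F$.

To see that $D_k$ is dense, fix $p=(\sigma,F)$. The maximum of $\|\cdot\|_k$ on level $t$ of $B_p$ is non-increasing in $t$. By Lemma 2.1(1) it is eventually equal to some $a$. The tree $B'=\{\tau\in B_p:\|\tau\|_k\ge a\}$ is therefore infinite.

Choose a level above $k$, $|\sigma|$ and the point of stabilization. By $\mathsf B\Sigma^0_1$, some $\sigma'$ on this level has infinitely many extensions in $B'$. Then $\|\sigma'\|_k=a$, and $(\sigma',F\cup\{(k,a)\})$ extends $p$ and lies in $D_k$.

Apply Lemma 4.2 in the host, obtaining conditions $p_s=(\sigma_s,F_s)$. Their strings form a path $G$ through $B$. If $p_s\in D_k$, then $\sigma_s$ settles $k$, because all later strings lie in $B_{p_s}$. Apply Lemma 4.1 to $\{(k,\sigma_s):p_s\in D_k\}$. ∎

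## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Let $Y$ be good and let $f:[M]^2\to d$ belong to $\Delta_1(Y)$, where $d\ge2$. Assume that $d=2$ or that $T$ implies $\mathsf B\Sigma^0_3$. Then $f$ has an infinite homogeneous set $G$ such that $G\oplus Y$ is good.*

*Proof.* **Reservoirs.** Iterate Lemma 4.3 externally $\omega$ times. This gives a chain of good sets above $Y$ whose $\Delta_1$-definable sets together form a model of $\mathsf{WKL}_0$. By (F3), this model contains a set $W$ such that
$$\mathcal S=\{W_i:i\in M\}$$
contains $Y$ and satisfies $\mathsf{WKL}_0$. The set $W$ is good, since it computes $Y$ and is computable from a good set. Hence $\mathcal S$ also satisfies $T+\mathsf{WF}(\mathcal O)$.

By (F1) and (F2), choose a host $\mathcal H$ for $W$ that satisfies $\mathsf{WKL}$. It is also a host for $Y$. The tree
$$\{u\in2^{<M}:\ \exists z>|u|\ \forall i<|u|\ (z\in W_i\leftrightarrow u(i)=1)\}$$
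is infinite and $\Sigma_1(W)$-definable. It therefore has a path $U\in\mathcal H$. Call $i$ *large* if $U(i)=1$. Every index of the set $M$ is large, and $W_i$ is infinite whenever $i$ is large. We also have:

**(U)** If $i$ is large and $\chi\in\mathcal S$ is a finite colouring of $W_i\cap(x,\infty)$, then some colour class has a large index.

Indeed, "$W_j$ is the class of colour $b$" is $\Pi_1(W)$. By $\mathsf B\Sigma^0_2$, there is $t>\max(i,x)$ such that every class has an index below $t$. Let $z$ witness that $U{\upharpoonright}t$ is in the tree. Then $z\in W_i\cap(x,\infty)$, and any index below $t$ of the class of $z$ is large.

**Conditions.** Identify a nonempty finite set with its characteristic string ending at its maximum, and $\emptyset$ with the empty string. The weights $\|\cdot\|_k$ are those defined from $Y$.

A condition is a tuple $((\sigma_c)_{c<d},i)$ such that $i$ is large and each $\sigma_c$ is a finite $c$-homogeneous set with $\sigma_c\to_cW_i$. A condition $((\sigma'_c)_{c<d},j)$ extends it if
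$$W_j\subseteq W_i\quad\text{and}\quad\sigma_c\subseteq\sigma'_c\subseteq\sigma_c\cup W_i\ \text{ for all }c<d .$$
Empty stems together with an index of $M$ form a condition.

A condition is **$k$-terminal on side $c$** if
$$\|\sigma_c\cup\tau\|_k=\|\sigma_c\|_k\quad\text{for every finite $c$-homogeneous }\tau\subseteq W_i .$$
This implies $|\sigma_c|>k$. Otherwise adding one element of $W_i$ above $k$ would lower the summand $\epsilon_k$.

Let $D_k$ be the set of conditions that are $k$-terminal on some side. Apart from largeness, which is read from $U$, being a condition, extension and terminality are $\Pi_1(W)$ relations. So these relations and the sequence $(D_k)$ belong to $\mathcal H$.

**Each $D_k$ is dense.** Fix a condition $((\sigma_c)_{c<d},i)$. Put $X=W_i$ and $w_c(\rho)=\|\sigma_c\cup\rho\|_k$. All these values are at most $\|\emptyset\|_k\in\mathcal O$. By the form of $\mathcal O$, they lie below some $\omega^\beta$ with $\beta>0$ and $\mathcal S\models\mathsf{WF}(\omega^\beta)$.

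Lemma 2.1(3) gives $\mathcal S\models\mathsf{WF}(\omega^{d*\beta})$. When $d\ne2$, we use here that $\mathsf B\Sigma^0_3$ implies $\mathsf I\Sigma^0_2$.

Apply Proposition 3.1 in $\mathcal S$, obtaining $x$ and $m$. The $m$-colourings of the sets $X\cap(x,y]$ with no monochromatic $x$-progressive subset form an infinite bounded tree. By $\mathsf{WKL}$ in $\mathcal S$, there is an $m$-colouring $\chi\in\mathcal S$ of $X\cap(x,\infty)$ with no monochromatic $x$-progressive subset.

Apply (U) to the colouring $z\mapsto(\chi(z),(f(u,z))_{u\le x})$. We obtain a class $Z=W_j$ with $j$ large. For $\rho\subseteq[0,x]$ and any nonempty $Z'\subseteq Z$,
$$\rho\to_cZ'\iff\rho\to_c\{\min Z\}. \tag{2}$$

Consider the pairs $(c,\rho)$ such that $\rho\subseteq X\cap[0,x]$ is $c$-homogeneous and $\rho\to_cZ$. By (2), they form a finite set. Each pair gives an extension of our condition: replace $\sigma_c$ by $\sigma_c\cup\rho$ and $i$ by $j$.

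Suppose none of these extensions lies in $D_k$. Then each pair has a finite $c$-homogeneous $\tau\subseteq Z$ with $w_c(\rho\cup\tau)<w_c(\rho)$. By $\mathsf B\Sigma^0_1$, all these witnesses can be found inside $Z\cap[0,y]$ for a single $y\ge\min Z$. By (2), the set $Z\cap[0,y]$ is $x$-progressive. It is also $\chi$-monochromatic, contradicting the choice of $\chi$. So $D_k$ is dense.

**The homogeneous set.** Apply Lemma 4.2 in $\mathcal H$, obtaining conditions $p_s=((\sigma^s_c)_{c<d},i_s)$. The sets
$$J_c=\{k:\exists s\ (p_s\text{ is $k$-terminal on side }c)\}$$
are uniformly $\Sigma^0_1$ over $\mathcal H$, and their union is unbounded. Some $J_c$ is unbounded. This is immediate for $d=2$. In the other case $\mathcal H\models\mathsf B\Sigma^0_2$, so bounds for the individual $J_c$ would give a common bound.

Fix such a $c$ and put $G=\bigcup_s\sigma^s_c$. The strings $\sigma^s_c$ extend one another and have unbounded length. Thus $G$ is infinite and $c$-homogeneous, and its initial segments are coded.

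Suppose $p_s$ is $k$-terminal on side $c$. For $t\ge s$, the set $\sigma^t_c\setminus\sigma^s_c$ is a $c$-homogeneous subset of $W_{i_s}$, so $\|\sigma^t_c\|_k=\|\sigma^s_c\|_k$. By monotonicity, $\sigma^s_c$ settles $k$. Lemma 4.1, applied to these pairs $(k,\sigma^s_c)$, shows that $G\oplus Y$ is good. ∎

*Proof of Theorem B.* Start with a set $Y_0$ topping $\mathcal M$. Since $M$ is countable, Lemma 4.3 and Proposition 5.1 give good sets $Y_0\le_TY_1\le_T\cdots$ such that every infinite binary tree and every 2-colouring of pairs in some $\Delta_1(Y_i)$ has a solution in a later $\Delta_1(Y_j)$. If $T$ implies $\mathsf B\Sigma^0_3$, treat all finite colourings of pairs.

The structure $(M,\bigcup_i\Delta_1(Y_i))$ satisfies $\mathsf{WKL}$ and the required form of Ramsey's theorem. It satisfies $\mathsf{RCA}_0+T+\mathsf{WF}(\mathcal O)$, because any standard finite tuple of its sets lies in a single $\Delta_1(Y_i)$. ∎

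*Proof of Theorem A.* Let $K$ be the usual notation system for $\varepsilon_0$. Cantor normal form gives isomorphisms $K\cong\omega^K\cong\omega^{\omega^K}$, provably in $\mathsf{RCA}_0$. So Theorem B applies to every $\alpha\le\varepsilon_0$.

Suppose $\mathsf{RCA}_0+T+\mathsf{WF}(\alpha)$ does not prove $\forall X\,\varphi(X)$, where $\varphi$ is arithmetical. Take a countable model with a counterexample $X$, and restrict its sets to $\Delta_1(X)$. Theorem B extends this topped model to a model of the stronger theory with the same numbers. There $\varphi(X)$ is still false. ∎

The same proof applies to the usual notation systems for larger $\varepsilon$-numbers, such as $\Gamma_0$, and to every ordinal below them.

## 6. The tree theorem for pairs is not conservative

$\mathsf{TT}^2_2$ states that for every 2-colouring of the pairs $\sigma\prec\tau$ in $2^{<\mathbb N}$, there is a set $H\subseteq2^{<\mathbb N}$, order-isomorphic to $2^{<\mathbb N}$, all of whose comparable pairs have the same colour.

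**Lemma 6.1** ($\mathsf{RCA}_0$). *Let $a\ge1$, and let $\mathcal F$ be a family of at most $a$ antichains in $2^{<\mathbb N}$, each of size $2a$. One can compute from $\mathcal F$ a colouring $\chi:2^{<\mathbb N}\to2$ such that, for every $F\in\mathcal F$ and $c<2$, some $\nu\in F$ satisfies $\chi(\sigma)=c$ for all $\sigma\succeq\nu$.*

*Proof.* There are at most $2a$ requests $(F,c)$. Initially the candidates for $(F,c)$ are the members of $F$. Repeatedly choose a longest string among all candidates of unserved requests, and assign it to its request. Then delete all candidates comparable with it.

Every deleted string is an initial segment of the chosen one. So each unserved request loses at most one candidate per round, and all requests are served. The assigned strings $\nu_{F,c}$ are pairwise incomparable. Let $\chi(\sigma)=1$ exactly when $\sigma$ extends some $\nu_{F,1}$. ∎

The next proposition is a limit form of the $\Sigma_3$ cardinality scheme.

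**Proposition 6.2** ($\mathsf{RCA}_0+\mathsf{TT}^2_2$). *Let $(S_{n,s})$ be a double sequence of codes of finite sets, each with at most $a$ elements. Suppose that for each $n$ the sequence $(S_{n,s})_s$ is eventually constant, with value $S_n$. Then there is an $x$ such that $x\notin S_n$ for infinitely many $n$.*

*Proof.* Suppose every $x$ belongs to $S_n$ for all sufficiently large $n$. In particular $a\ge1$. We will show that every injection $g:\mathbb N\to\mathbb N$ has a range, which implies $\mathsf{ACA}_0$ [16, Lemma III.1.3]. Arithmetical collection then gives an $n$ with $\{0,\dots,a\}\subseteq S_n$, a contradiction.

**Slowing down the sequence.** Let $\mu(x)$ be the least $t>x$ such that every value $y\le x$ of $g$ is taken at an argument below $t$. It exists by $\mathsf I\Sigma^0_1$. Define $\mu_s(x)$ in the same way, considering only values taken at arguments below $s$. Both are non-decreasing in $x$. The functions $\mu_s$ are uniformly computable from $g$, and $\mu_s$ agrees with $\mu$ on $[0,l]$ when $s\ge\mu(l)$.

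Let $r_s(l)$ be the largest number at most $l$ in the sequence $0,\mu_s(0),\mu_s(\mu_s(0)),\dots$. The limit $r(l)=\lim_sr_s(l)$ exists and is non-decreasing in $l$. Moreover,
$$r(l)\le l<\mu(r(l)),\qquad\text{and}\qquad r(l)<r(l')\ \Rightarrow\ \mu(r(l))\le r(l'). \tag{3}$$
The first part shows that $r(l)>x$ whenever $l\ge\mu(x)$. So $r(l)$ tends to infinity. We use $\mu$ and $r$ only as definable functions.

**The colouring.** For a set $S$ with at most $a$ elements, apply Lemma 6.1 to those members of $S$ that code antichains of size $2a$. Call the resulting colouring $\chi[S]$. For $\sigma\prec\tau$, define
$$f(\sigma,\tau)=\chi\bigl[S_{r_s(|\sigma|),\,s}\bigr](\sigma),\qquad\text{where }s=|\tau| .$$
Let $H$ be given by $\mathsf{TT}^2_2$, with colour $c$. Every node of $H$ has arbitrarily long extensions in $H$. Therefore
$$\chi\bigl[S_{r(|\sigma|)}\bigr](\sigma)=c\quad\text{for all }\sigma\in H. \tag{4}$$

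**Computing the range.** Choose an antichain $F\subseteq H$ of size $2a$. By our assumption, there is $l_0$ such that the code of $F$ lies in $S_{r(l)}$ for all $l\ge l_0$. Let $p(l)$ be the least $l'\ge l$ such that every node of $F$ has an extension in $H$ with length in $[l,l']$. By $\mathsf B\Sigma^0_1$, the function $p$ is total, and it exists by $\Delta^0_1$-comprehension.

We claim that $r(l)<r(p(l))$ for all $l\ge l_0$. Otherwise $r$ is constant on $[l,p(l)]$. By Lemma 6.1, some $\nu\in F$ has all its extensions coloured $1-c$ by $\chi[S_{r(l)}]$. One such extension lies in $H$ and has length in $[l,p(l)]$. This contradicts (4).

For $l\ge l_0$, the claim and (3) give $l<\mu(r(l))\le r(p(l))$. Applying them again at $p(l)$ gives
$$\mu(l)\le\mu(r(p(l)))\le r(p(p(l)))\le p(p(l)).$$
So $y$ is a value of $g$ if and only if it is taken at an argument below $p(p(\max(y,l_0)))$. Hence the range of $g$ exists. ∎

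*Proof of Theorem C.* Fix a primitive recursive predicate $\theta$ such that the formulas
$$\exists u\,\forall v\,\exists z\ \theta(e,a,x,u,v,z),\qquad e=0,1,2,\dots,$$
enumerate the $\Sigma_3$ relations in $(a,x)$ over the standard model.

For $e<a$, let $h_s(e,a,n)$ be the least code $\langle x,u\rangle\le n$ such that $\forall v\le n\ \exists z\le s\ \theta(e,a,x,u,v,z)$, or $0$ if there is none. Let $S^a_{n,s}$ be the set of first coordinates of the numbers $h_s(e,a,n)$ for $e<a$. It has at most $a$ elements. Strong $\Sigma_1$-collection, which follows from $\mathsf I\Sigma_1$, shows that $S^a_n=\lim_sS^a_{n,s}$ exists. Let
$$\psi:\qquad\forall a\ \exists x\ \forall t\ \exists n\ge t\ \ (x\notin S^a_n).$$
Writing $x\notin S^a_n$ as $\exists s\,\forall s'\ge s\ (x\notin S^a_{n,s'})$ makes $\psi$ a $\Pi_5$ sentence. By Proposition 6.2, $\mathsf{RCA}_0+\mathsf{TT}^2_2\vdash\psi$.

Let $N^*$ be an elementary extension of the standard model with a nonstandard element $a$. Let $N$ consist of the elements of $N^*$ that are $\Sigma_3$-definable from $a$. By a theorem of Paris and Kirby, $N$ is a $\Sigma_3$-elementary substructure of $N^*$ (see [7, §10.1]).

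It follows that $N$ satisfies every true $\Pi_4$ sentence. These include the axioms of $\mathsf I\Sigma_2$. They also include the $\Pi_3$ statements that no $\Sigma_1$ formula with parameters defines an infinite descending sequence in $\varepsilon_0$. So $N$ with its $\Delta_1$-definable sets satisfies $\mathsf{RCA}_0+\mathsf I\Sigma^0_2+\mathsf{WF}(\varepsilon_0)$.

We show that $\psi$ fails in $N$ at $a$. Let $x\in N$. It is defined from $a$ in $N^*$ by a formula with standard index $e$, and $e<a$. In $N^*$, the least code of a pair satisfying $\forall v\,\exists z\,\theta$ for these $e$ and $a$ has first coordinate $x$. By collection, all smaller codes are refuted by values of $v$ below a common bound. Hence $N^*$ satisfies
$$\exists t\ \forall n\ge t\ (x\in S^a_n).$$
This is a $\Sigma_3$ statement about $a$ and $x$, so it holds in $N$. Since $x$ was arbitrary, $N\models\neg\psi$.

Finally, $\mathsf{CSL}^1_2$ implies $\mathsf{TT}^2_2$ over $\mathsf{RCA}_0$ (see [11, §6.2] and [12, §4]). So it also proves $\psi$. ∎
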